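\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{mathrsfs}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dive}{\mathrm{div}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\met}{\mathscr{M}}
\newcommand{\gv}{\nabla^{\mathsf{v}}}
\newcommand{\gh}{\nabla^{\mathsf{h}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title[THE CENTER THEOREM AND NO CONJUGATE POINTS]{THE CENTER THEOREM UNDER DEFORMATIONS WITH NO CONJUGATE POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}


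\begin{abstract}
    On a compact manifold of any dimension, the metrics that satisfy the center theorem of Wolf and O'Sullivan form a $C^1$-open and closed subset of the metrics with no conjugate points. Every metric with no conjugate points can be averaged to one in that subset. Consequently, a compact manifold with no conjugate points whose fundamental group has center of rank $k$ is finitely covered by the product of a $k$-torus and another manifold with no conjugate points. Compact quotients of irreducible symmetric spaces of noncompact type and higher rank are also shown to be rigid under deformations with no conjugate points.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Hopf \cite{Hopf} and Burago--Ivanov \cite{BI} that a torus with no conjugate points is flat may be viewed as the extreme case of the center theorem. For a compact Riemannian manifold $N$ whose fundamental group has center $Z(\pi_1(N)) \cong \integer^k$, the latter asserts that the universal cover $\hat{N}$ is an isometric product $\hat{H} \times \real^k$, on which the center acts by translations of $\real^k$. It holds for nonpositive curvature by work of Wolf \cite{Wolf} and Lawson--Yau \cite{LY}, and for no focal points by work of O'Sullivan \cite{OS}. For nonpositive curvature, Eberlein \cite{Eb82} deduced that a finite cover of $N$ is diffeomorphic to a product with $\tor^k$.

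Dibble \cite{Dibble} asked whether the center theorem holds for all metrics with no conjugate points, and he proved it, along with Eberlein's theorem, when central Busemann functions are convex or concave. With no such hypothesis, Ivanov--Kapovitch \cite{IK}, extending work of Croke--Schroeder \cite{CS}, obtained a virtual splitting of the fundamental group. Croke--Kleiner proved that a Euclidean factor is rigid under $C^1$ conjugacies of the geodesic flow \cite{CK94} and under compactly supported changes of a simply connected metric with no conjugate points \cite{CK98}. A splitting theorem for a surface times a circle is stated in \cite{Tch}, but the argument there assumes that the circle acts by isometries.

The main result of this paper is that the center theorem cannot be destroyed by a deformation that avoids conjugate points. Denote by $\met(N)$ the set of smooth metrics on $N$ with no conjugate points, endowed with the $C^1$ topology. For each $h \in \met(N)$ and $z \in Z(\pi_1(N))$, let $\omega_z$ be the vector field on $N$ whose lift to $\hat{N}$ is $\hat{x} \mapsto \exp_{\hat{x}}^{-1}(z(\hat{x}))$. The metric $h$ will be called \textbf{split} if every $\omega_z$ is parallel. By Lemma \ref{structure}, this is equivalent to the conclusion of the center theorem.

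\begin{theorem}\label{main}
    Let $N$ be a compact manifold. For each $z \in Z(\pi_1(N))$, the set of metrics in $\met(N)$ for which $\omega_z$ is parallel is open and closed. In particular, so is the set of split metrics.
\end{theorem}

\noindent No hyperbolicity, convexity, or curvature bound is assumed. Since the topology is $C^1$, the nearby metrics need not have nearby curvature. In combination with O'Sullivan's theorem, this gives the following.

\begin{corollary}
    Let $h_0$ be a metric with no focal points on a compact manifold $N$, and let $k$ be the rank of $Z(\pi_1(N))$. Suppose that $h \in \met(N)$ is sufficiently $C^1$-close to $h_0$ or lies in the same connected component of $\met(N)$. Then the following hold:\\
    (a) The universal cover of $(N,h)$ is isometric to a product $\hat{H} \times \real^k$;\\
    (b) $(N,h)$ has a foliation by flat and totally geodesic $k$-dimensional toruses.
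\end{corollary}

The second result requires no proximity to a split metric. It shows that the conclusions of the theorems of O'Sullivan and Eberlein about the underlying smooth manifold follow from the absence of conjugate points alone.

\begin{theorem}\label{averaging}
    Let $(N,h)$ be a compact Riemannian manifold with no conjugate points, and let $k$ be the rank of $Z(\pi_1(N))$. Then the following hold:\\
    (a) There exists a split metric $\bar{h} \in \met(N)$ with $\vol(N,\bar{h}) \leq \vol(N,h)$, where equality holds if and only if $h$ is split;\\
    (b) $N$ admits a smooth and locally free action of $\tor^k$ whose orbit maps send $\pi_1(\tor^k)$ isomorphically onto $Z(\pi_1(N))$;\\
    (c) A finite cover of $N$ is diffeomorphic to $N_1 \times \tor^k$, where $N_1$ is a compact manifold that admits a metric with no conjugate points.
\end{theorem}

\noindent These theorems fall short of a complete answer to Dibble's question. They leave open the possibility that $\met(N)$ has a component in which no metric is split.

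The proof of Theorem \ref{main} also applies to parallel tensors of higher degree. Gromov \cite{BGS} and Eberlein \cite{Eb83} showed that an irreducible locally symmetric space of higher rank carries no other metric of nonpositive curvature, up to isometry and scaling of factors. Watkins \cite{Watkins} extended rank rigidity to manifolds with no focal points. The following is a version for no conjugate points.

\begin{theorem}\label{symmetric}
    Let $(N,h)$ be a compact quotient of an irreducible symmetric space of noncompact type and rank at least two. Then the metrics isometric to constant multiples of $h$ form an open and closed subset of $\met(N)$.
\end{theorem}

As in the work of Hopf and Green \cite{Green}, the starting point is to integrate the index form over all geodesics. By Pestov's identity \cite{PS}, a vector field that is nearly Killing is nearly a null vector of this nonnegative form, so it couples weakly to every other field. This forces its normalized Killing defect to vanish, in the limit, at all resonances of the geodesic flow. At high frequencies that gives compactness, and at bounded frequencies it shows that the limit is zero. Theorem \ref{averaging} is proved by averaging the geodesic flow near $\omega_z$. For a torus, the idea of averaging near a Lagrangian graph of periodic orbits to obtain a metric with no conjugate points is due to Arcostanzo--Arnaud--Bolle--Zavidovique \cite{AABZ}.

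\section{Preliminaries}

In what follows, $N$ is a compact and connected $C^\infty$ manifold of dimension $n \geq 2$, and $h \in \met(N)$. Any two points of $\hat{N}$ are joined by a unique geodesic, and $\pi_1(N)$ is torsion free. Its center is finitely generated \cite{DibbleAbelian}. For each central $z$, the field $\omega_z$ has constant length, its integral curves are geodesics, and its lift is the gradient of a Busemann function, so that the dual one-form $\omega_z^\flat$ is closed (see Section 2 of \cite{Dibble}). A vector field on $N$ will be said to \textbf{represent} $z$ if the time-one map of its lift to $\hat{N}$ is $z$. For example, $\omega_z$ represents $z$.

\begin{lemma}\label{killing}
    A Killing field $\omega$ that represents $z$ is equal to $\omega_z$ and is parallel.
\end{lemma}

\begin{proof}
    The orbit of $\omega$ through a critical point $x$ of $|\omega|^2$ is a geodesic. Its lift joins $\hat{x}$ to $z(\hat{x})$, so $\omega(x) = \omega_z(x)$. As $|\omega_z|$ is constant, the maximum and minimum of $|\omega|$ agree. Thus every point is critical, and $\omega = \omega_z$. A Killing field with closed dual is parallel.
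\end{proof}

\noindent The next lemma is essentially contained in \cite{Eb82} and \cite{Dibble}.

\begin{lemma}\label{structure}
    Let $w_1,\ldots,w_k$ be a basis for a subgroup $Z$ of $Z(\pi_1(N))$, and suppose that each $\omega_{w_i}$ is parallel. Then the following hold:\\
    (a) $\omega_z$ is parallel for all $z \in Z$, and $\hat{N}$ is an isometric product $\hat{H} \times \real^k$ on which $Z$ acts as a lattice of translations of $\real^k$;\\
    (b) The torus $\real^k/Z$ acts locally freely on $N$ with flat and totally geodesic orbits;\\
    (c) $\pi_1(N)$ has a finite-index subgroup of the form $G' \times Z$. For any such subgroup, $N_1 = \hat{H}/G'$ is a compact manifold with no conjugate points, and $\hat{N}/(G' \times Z)$ is diffeomorphic to $N_1 \times \tor^k$.
\end{lemma}

\begin{proof}
    Parallel fields commute, so $\sum m_i \omega_{w_i}$ represents $\sum m_i w_i$, and Lemma \ref{killing} applies to it. By de Rham's theorem, the span of the $\omega_{w_i}$ is tangent to a Euclidean factor of $\hat{N}$. The group $Z$ acts on it faithfully as a discrete group of translations that spans it, so the factor has dimension $k$. This proves (a) and (b).

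    Each deck transformation $\gamma$ preserves the lifted fields, so it is the product of an isometry of $\hat{H}$ and a translation $\tau(\gamma)$. The homomorphism $\tau$ is injective on $Z$ and has finitely generated image. Thus $\tau(Z) \oplus C$ has finite index in that image for some subgroup $C$, and one may take $G' = \tau^{-1}(C)$.

    Any $G'$ as in (c) acts properly discontinuously and cocompactly on $\hat{H} \times \tor^k$, hence on $\hat{H}$. Being torsion free, it acts freely there. The principal $\real^k$-bundle $\hat{N}/G' \to N_1$ has a smooth section, so its quotient by $Z$ is $N_1 \times \tor^k$.
\end{proof}

The analysis will take place on $T^*N$. Write $v = p^\sharp$ and $E(x,p) = \frac{1}{2}|p|^2$. The Hamiltonian field of a function $u$ is $Y_u = \partial_p u \cdot \partial_x - \partial_x u \cdot \partial_p$. The geodesic flow is generated by $X = Y_E$, satisfies $Xu = -Y_u E$, and preserves the measure $d\mu = e^{-E}\,dx\,dp$. The norm of $L^2(\mu)$ will be denoted by $\| \cdot \|$.

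A \textbf{polynomial} is a function on $T^*N$ that is a homogeneous polynomial of fixed degree on each fiber. It will be identified with a symmetric tensor on $N$, and its Sobolev norms are those of the tensor. In particular, a vector field $\zeta$ is a linear polynomial, and it is Killing exactly when $X\zeta = 0$.

A \textbf{variation field} is a smooth map $W$ with $W(x,p) \in T_x N$. Functions and variation fields are assumed to grow at most polynomially in $p$, together with their derivatives. Let $DW$ be the covariant derivative of $W$ along the geodesic flow, and let $RW = R(W,v)v$. The vertical and horizontal gradients $\gv u = \partial_p u$ and $\gh u$ are variation fields. They satisfy the standard identities
\begin{equation}\label{commutators}
\begin{gathered}
    D \gv u = \gv Xu - \gh u\textrm{,} \qquad D \gh u = \gh Xu + R \gv u\textrm{,}\\
    Y_u f = \langle \gv u, \gh f \rangle - \langle \gh u, \gv f \rangle\textrm{.}
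\end{gathered}
\end{equation}
The integrated index form is
\[
    I(V,W) = \int_{T^*N} \big[ \langle DV,DW \rangle - \langle RV,W \rangle \big] \, d\mu\textrm{.}
\]

\begin{lemma}\label{index}
    Let $W$ be a variation field, $u$ a smooth function, and $f = Xu$. Then $I(W,W) \geq 0$,
    \begin{equation}\label{pestov}
        I(\gv u,\gv u) = \|\gv f\|^2 - \|f\|^2\textrm{,}
    \end{equation}
    and
    \begin{equation}\label{key}
        \Big| \int \big[ \langle \gh f, W \rangle + \langle \gv f, DW \rangle \big] \, d\mu \Big| \leq \|\gv f\| \, I(W,W)^{1/2}\textrm{.}
    \end{equation}
\end{lemma}

\begin{proof}
    Let $\chi \in C_c^\infty(\real)$ satisfy $\int \chi^2 = 1$. Since there are no conjugate points, the index form of $\chi(t/T)W$ is nonnegative along each geodesic. Integrating with respect to the invariant measure $\mu$ gives
    \[
        T\,I(W,W) + T^{-1} \|W\|^2 \int (\chi')^2 \geq 0\textrm{.}
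    \]
    Letting $T \to \infty$ shows that $I(W,W) \geq 0$.

    Let $V = \gv u$. By \eqref{commutators}, $-D^2 V - RV = \gh f - D \gv f$, so the integral in \eqref{key} is $I(V,W)$. When $W = V$, its integrand is $Y_u f + |\gv f|^2$. Since $Y_u$ preserves $dx\,dp$,
    \[
        \int Y_u f \, d\mu = \int f \, Y_u E \, d\mu = -\|f\|^2\textrm{.}
    \]
    This proves \eqref{pestov}, which is Pestov's identity for the measure $\mu$. The Cauchy--Schwarz inequality for $I$ now gives \eqref{key}.
\end{proof}

\section{Limits of the index form}

In this section, $h$ is a fixed background metric. For a quadratic polynomial $m$ and a vector field $\zeta$, let
\[
    Bm = \dive \big( m - \tfrac{1}{2} (\tr\, m)\, h^{-1} \big) \qquad \textrm{and} \qquad J\zeta = \nabla^* \nabla \zeta - \mathrm{Ric}\,\zeta\textrm{.}
\]
The Ricci identity gives $BX\zeta = -\frac{1}{2} J\zeta$.

\begin{lemma}\label{kernel}
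    A distributional vector field $\zeta$ with $J\zeta = 0$ is a Killing field. In particular, if $m = X\zeta$ and $Bm = 0$, then $m = 0$.
\end{lemma}

\begin{proof}
    By ellipticity, $\zeta$ is smooth, and it may be assumed real. Regard it as a variation field independent of $p$. Then $I(\zeta,\zeta) = (2\pi)^{n/2} \int_N \langle J\zeta,\zeta \rangle \, d\vol = 0$, so $I(\zeta,W) = 0$ for all $W$. For $u = p(\zeta)$ and $W = uv$, this says that $\|Xu\|^2 = 0$.
\end{proof}

\noindent Fix $q > n$. Metrics near $h$ will be normalized by the usual harmonic map gauge.

\begin{lemma}\label{gauge}
    Let $h_j$ be smooth metrics that converge to $h$ in $C^1$. For large $j$, there exist smooth diffeomorphisms $\varphi_j$, homotopic to the identity, such that $g_j = (\varphi_j)_* h_j$ converges to $h$ in $W^{1,q}$ and
    \begin{equation}\label{harmonic}
        \dive_h (\varrho_j\, g_j^{-1}) = 0\textrm{,} \qquad \textrm{where } \varrho_j = d\vol_{g_j}/d\vol_h\textrm{.}
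    \end{equation}
\end{lemma}

\begin{proof}
    For a small vector field $\zeta$, let $\varphi(x) = \exp_x \zeta(x)$. Let $T(\zeta,h')$ be the tension field of $\varphi : (N,h') \to (N,h)$, parallel translated from $\varphi(x)$ back to $x$. Near $(0,h)$, $T$ is a smooth map from $W^{2,q} \times C^1$ to $L^q$, and its derivative in $\zeta$ at that point is the self-adjoint elliptic operator $-J$. By the implicit function theorem, there exist $\zeta_j \to 0$ in $W^{2,q}$ such that $K_j = T(\zeta_j,h_j)$ lies in $\ker J$. Denote the corresponding maps by $\varphi_j$.

    Since $K_j$ is Killing, composing $\varphi_j$ with its flow does not change the energy. Thus the tension field of $\varphi_j$ is $L^2$-orthogonal to $K_j \circ \varphi_j$, which implies that
    \[
        \int_N |K_j|^2 \, d\vol_{h_j} \leq C \|\zeta_j\|_{C^0} \|K_j\|_{C^1}^2\textrm{.}
    \]
    As $\ker J$ has finite dimension, $K_j = 0$ for large $j$. Then $\varphi_j$ is harmonic and $C^1$-close to the identity, so it is a smooth diffeomorphism. The inverses also converge to the identity in $W^{2,q}$, so $g_j \to h$ in $W^{1,q}$. Finally, the identity map from $(N,g_j)$ to $(N,h)$ is harmonic, and its tension field is $\varrho_j^{-1} \dive_h(\varrho_j g_j^{-1})$.
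\end{proof}

For the remainder of the section, let $g_j \in \met(N)$ converge to $h$ in $W^{1,q}$. Then the metrics converge uniformly, and their Christoffel symbols converge in $L^q$. The symbols $E_j$, $X_j$, $D_j$, $I_j$, and $\mu_j$ refer to $g_j$, as do gradients under an integral with respect to $\mu_j$.

The inequality \eqref{key} can be written using only first derivatives of the metric. Indeed, let $W$ have compact support over a chart. Denote by $\Gamma$ the Christoffel symbols, and by $*$ any contraction whose coefficients are smooth functions of $p$ and the metric coefficients. Integrating by parts in $x$, one finds that
\begin{equation}\label{coordinates}
\begin{aligned}
    DW &= v^a \partial_{x^a} W + \Gamma * W + \Gamma * \partial_p W\textrm{,}\\
    \int \langle \gh f, W \rangle \, d\mu &= \int \big[ -f\, \partial_{x^a} W^a + \Gamma * W * f + \Gamma * W * \partial_p f \big] \, d\mu\textrm{,}\\
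    \int \langle RW, W \rangle \, d\mu &= \int \big[ \Gamma * W * \partial_x W + \Gamma * \Gamma * W * W \big] \, d\mu\textrm{.}
\end{aligned}
\end{equation}

\begin{lemma}\label{weak limit}
    Let $u$ be a polynomial that is parallel for $h$. Suppose that $X_j u = \eta_j f_j$, where $\eta_j > 0$ and the polynomials $f_j$ converge weakly in $L^2$ to $f$. Then there exists $\psi \in L^2_{\mathrm{loc}}(T^*N)$ such that $Y_u f = X\psi$ as distributions.
\end{lemma}

\begin{proof}
    Let $V = \gv u$. With respect to $h$, one has that $\gh u = 0$ and $Xu = 0$. By \eqref{commutators}, $DV = 0$, $RV = 0$, and $Y_u = \langle V, \gh\,\cdot\, \rangle$. Moreover, $Y_u$ preserves $\mu$. For $w \in C_c^\infty(T^*N)$, the field $W = wV$ therefore satisfies $DW = (Xw)V$ and $I(W,W) = \|(Xw)V\|^2$.

    Apply \eqref{key} to the metric $g_j$, the function $u/\eta_j$, and this fixed $W$. By \eqref{coordinates} and a partition of unity, $I_j(W,W) \to I(W,W)$, and the left-hand side pairs $f_j$ and $\partial_p f_j$ with sequences that converge strongly in $L^2$. In the limit,
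    \[
        \Big| \int \big[ -f\,Y_u w + \langle \gv f, V \rangle Xw \big] \, d\mu \Big| \leq C \|(Xw)V\|\textrm{,}
    \]
    where $C$ is independent of $w$. Hence $|\int f\,Y_u w \, d\mu| \leq C' \|(Xw)V\|$. By the Riesz representation theorem, there exists $\psi_0 \in L^2(\mu)$ such that $\int f\,Y_u w \, d\mu = \int \psi_0 |V|\,Xw \, d\mu$ for all $w$. Take $\psi = \psi_0 |V|$.
\end{proof}

The next lemma uses the microlocal defect measures of Tartar \cite{Tartar} and G\'erard \cite{Gerard}, in the following form. Let $U_j$ be sections of a vector bundle over $N$ that converge weakly to zero in $L^2$. After passing to a subsequence, there exist a finite measure $\nu$ on the unit cosphere bundle and finitely many measurable sections $e_i(x,\xi)$ of the complexified bundle, with $\sum_i |e_i|^2 = 1$, such that
\begin{equation}\label{defect}
    \int_N \langle AU_j, A'U_j \rangle \, d\vol \to \int \sum_i \langle a e_i, a' e_i \rangle \, d\nu
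\end{equation}
for all classical pseudodifferential operators $A$ and $A'$ of order zero, with principal symbols $a$ and $a'$. In particular, $U_j \to 0$ strongly if $\nu = 0$.

\begin{lemma}\label{compactness}
    Let $s \in \{0,1\}$, and let $m_j$ be smooth quadratic polynomials such that $m_j \to 0$ weakly in $H^s$ and $Bm_j \to 0$ in $H^{s-1}$. Suppose that there exist polynomials $u_1,\ldots,u_r$ and numbers $\eta_j > 0$ such that the following hold:\\
    (i) $X_j u_l = \eta_j P_l m_j$, where $P_l$ is a differential operator of order $s$ between bundles of polynomials that is independent of $j$;\\
    (ii) The principal symbol of $P_l$ at $\xi \in T_x^*N$ is multiplication by a polynomial $c_l(\xi,\cdot)$ on $T_x^*N$;\\
    (iii) For each $\xi \neq 0$, some $c_l(\xi,\cdot)$ is not identically zero on $\xi^\perp$.\\
    Then $m_j \to 0$ strongly in $H^s$.
\end{lemma}

\begin{proof}
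    Let $\nu$ and $e_i$ be associated with a subsequence of $U_j = (1 + \nabla^*\nabla)^{s/2} m_j$. It suffices to show that $\nu = 0$. Fix $l$, write $f_j = P_l m_j$, and let
    \[
        Q(x,\xi,p) = \sum_i |c_l(\xi,p)\, e_i(x,\xi)(p)|^2\textrm{.}
    \]
    Denote by $\bar{\nu}$ the measure on triples $(x,\xi,p)$ obtained by integrating against $e^{-E}$ times Euclidean measure on $T_x^*N$ and then against $\nu$.

    Choose a chart, a smooth function $0 \leq \chi(x,p) \leq 1$ with compact support over it, and $\varepsilon > 0$. For $|\xi| = 1$, set
    \[
        \kappa(x,\xi,p) = \frac{\chi(x,p)}{\langle \xi,p \rangle^2 + \varepsilon}\textrm{.}
    \]
    Let $A_p$ be a real pseudodifferential operator of order $-1$, from functions to vector fields, whose principal symbol on $|\xi| = 1$ is $\sqrt{-1}\,\kappa\, \xi^\sharp$. It may be chosen to depend smoothly on $p$, to vanish for large $p$, and to have kernel supported in a fixed compact subset of the chart. Define $W_j(\cdot,p) = A_p f_j(\cdot,p)$.

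    For each $p$, both $W_j$ and $\partial_p W_j$ converge weakly to zero in $H^1$, with bounds uniform in $p$. Since $q > n$, Rellich's theorem shows that they converge to zero in $L^{2q/(q-2)}$. Their products with the Christoffel symbols of $g_j$ thus converge to zero in $L^2$, and every term of \eqref{coordinates} that contains $\Gamma$ disappears in the limit. Applying \eqref{defect} for each $p$, followed by dominated convergence, yields
    \begin{gather*}
        \lim_{j \to \infty} \int \langle \gh f_j, W_j \rangle \, d\mu_j = \int \kappa\, Q \, d\bar{\nu} =: S\textrm{,}\\
        \lim_{j \to \infty} I_j(W_j,W_j) = \lim_{j \to \infty} \int |D_j W_j|^2 \, d\mu_j = \int \kappa^2 \langle \xi,p \rangle^2 Q \, d\bar{\nu} \leq S\textrm{.}
    \end{gather*}
    Let $C$ bound the norms of $\gv f_j$ in $L^2(\mu_j)$. By (i), the inequality \eqref{key} applies to $f_j$, and it gives $S \leq 2CS^{1/2}$. Letting $\varepsilon \to 0$, one obtains
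    \[
        \int \frac{\chi\, Q}{\langle \xi,p \rangle^2} \, d\bar{\nu} \leq 4C^2\textrm{.}
    \]
    Thus, for $\nu$-almost every $(x,\xi)$, the function $Q/\langle \xi,p \rangle^2$ is locally integrable in $p$. Since $Q$ is continuous in $p$, it must vanish on $\xi^\perp$.

    This holds for all $l$, so (iii) implies that each $e_i$ vanishes on $\xi^\perp$. That is, $e_i(p) = \langle \xi,p \rangle\, p(\zeta_i)$ for some vector $\zeta_i$. The symbol of $B$ sends this polynomial to $\frac{\sqrt{-1}}{2} \zeta_i$. On the other hand, that symbol annihilates $e_i$ almost everywhere, by \eqref{defect} and the hypothesis on $Bm_j$. Therefore, all $e_i$ vanish almost everywhere, which forces $\nu = 0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

One may suppose that $z$ is nontrivial. Let $h_j \to h$ in $\met(N)$. If the field $\omega_z$ of each $h_j$ is parallel, then these fields are bounded in $C^1$, and a subsequence converges in $C^1$ to a parallel field for $h$ that represents $z$. By Lemma \ref{killing}, the set in question is closed.

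To prove that it is open, suppose that the field $\omega = \omega_z$ of $h$ is parallel, while that of each $h_j$ is not. Replace $h_j$ with the isometric metric $g_j$ of Lemma \ref{gauge}. Let $u(p) = p(\omega)$ and $Y = Y_u$. The flow of $Y$ is the cotangent lift of the flow of $\omega$, so it has period one. By Lemma \ref{killing}, $\omega$ is not a Killing field for $g_j$. One may therefore write
\[
    X_j u = -YE_j = \eta_j f_j\textrm{,}
\]
where $\eta_j > 0$ and $f_j$ is a quadratic polynomial of unit $L^2$ norm. Passing to a subsequence, assume that $f_j$ converges weakly to $f$.

The tensor $f_j$ is a constant multiple of $\mathscr{L}_\omega (g_j^{-1})$. Since $\omega$ is Killing for $h$, differentiating \eqref{harmonic} along $\omega$ gives
\[
    \dive_h \big( \varrho_j [ f_j - \tfrac{1}{2} (\tr_{g_j} f_j)\, g_j^{-1} ] \big) = 0\textrm{.}
\]
As $g_j \to h$ uniformly, it follows that $Bf_j \to 0$ in $H^{-1}$ and, consequently, that $Bf = 0$. It will be shown that $f = 0$. Lemma \ref{compactness}, with $s = 0$, $m_j = f_j$, and $P_1$ the identity, then implies that $f_j \to 0$ strongly, which is a contradiction.

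By Lemma \ref{weak limit}, $Yf = X\psi$ for some $\psi \in L^2_{\mathrm{loc}}$. Expand $f$ and $\psi$ in Fourier series for the circle action, so that $Y f_\theta = i\theta f_\theta$ for $\theta \in 2\pi\integer$. Each $f_j$ is a derivative along $Y$, so the component of $f$ with $\theta = 0$ vanishes. Fix $\theta \neq 0$. The action commutes with $X$ and $B$, so $i\theta f_\theta = X\psi_\theta$ and $Bf_\theta = 0$.

Write $p = p' + t\,\omega^\flat$, where $p'(\omega) = 0$. Since $\omega$ is parallel, $X = X' + tY$, where $X'$ is the geodesic field on the bundle of covectors $p'$. Furthermore,
\[
    f_\theta = a + tb + t^2 c\textrm{,}
\]
where $a$, $b$, and $c$ are polynomials in $p'$ with $L^2$ coefficients, of respective degrees two, one, and zero. The flow of $X'$ acts unitarily on $L^2(\{ |p'| < 1 \})$, and the compactly supported smooth functions form a core for its generator. Thus the equation
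\[
    i\theta\,(a + tb + t^2 c) = (X' + it\theta)\, \psi_\theta(\cdot,t)
\]
holds in that Hilbert space for almost every $t$.

By the spectral theorem, the Hilbert space may be identified with some $L^2(\Omega)$ in such a way that $X'$ becomes multiplication by $i\lambda$, for a real function $\lambda$ on $\Omega$. For every $T > 0$, one then has that
\[
    \int_\Omega \int_{-T}^T \frac{|a + tb + t^2 c|^2}{(\lambda + t\theta)^2} \, dt < \infty\textrm{.}
\]
At almost every point of $\Omega$, the numerator must therefore vanish at $t = -\lambda/\theta$. That is, $\theta^2 a - \theta\lambda b + \lambda^2 c = 0$, or
\begin{equation}\label{compatibility}
    \theta^2 a + i\theta X'b - (X')^2 c = 0
\end{equation}
as distributions. Let
\[
    \zeta_0 = \frac{c}{i\theta}\textrm{,} \qquad \zeta_1 = \frac{b - X'\zeta_0}{i\theta}\textrm{,} \qquad \zeta = \zeta_1 + t\zeta_0\textrm{.}
\]
Then $\zeta$ is linear in $p$, so it is a distributional vector field on $N$. By \eqref{compatibility},
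\[
    X\zeta = X'\zeta_1 + t(i\theta\zeta_1 + X'\zeta_0) + t^2 i\theta\zeta_0 = f_\theta\textrm{.}
\]
Lemma \ref{kernel} implies that $f_\theta = 0$. Thus $f = 0$, which proves openness. The last statement of the theorem follows from Lemma \ref{structure}(a) and the finite generation of the center.

\section{Proof of Theorem \ref{averaging}}

Let $z \in Z(\pi_1(N))$, and denote by $\phi_t$ the flow of $\omega_z$. Define a metric $h_z$ by averaging on the cotangent bundle:
\begin{equation}\label{mean}
    h_z^{-1} = \int_0^1 (\phi_t^* h)^{-1} \, dt\textrm{.}
\end{equation}

\begin{lemma}\label{mean has no conjugate points}
    The metric $h_z$ has no conjugate points.
\end{lemma}

\begin{proof}
    Work on $T^*\hat{N}$. Let $u(p) = p(\omega_z)$, and let $\Phi_t$ be the flow of $Y_u$, which covers $\phi_t$. The energy of $h_z$ is $\bar{E} = \int_0^1 E \circ \Phi_t \, dt$. Since $\omega_z^\flat$ is closed, the translation $\tau_\lambda(p) = p + \lambda\omega_z^\flat$ is symplectic. Since $|\omega_z|$ is constant,
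    \[
        E \circ \tau_\lambda = E + \lambda u + \mathrm{const}\textrm{.}
    \]
    If $\Psi_t$ is the geodesic flow of $h$, it follows that $\Phi_{-\lambda t} \circ \tau_{-\lambda} \circ \Psi_t \circ \tau_\lambda$ is the flow of the time-dependent Hamiltonian $E \circ \Phi_{\lambda t}$. This Hamiltonian has period $1/\lambda$ in $t$ and mean $\bar{E}$. By the first-order averaging theorem for periodic differential equations \cite{SVM}, its flow converges as $\lambda \to \infty$ to that of $\bar{E}$, uniformly for $t \in [0,1]$ and initial values in a compact set.

    Fix $\hat{x} \in \hat{N}$. Taking $t = 1$ and projecting to $\hat{N}$, one finds that the injective maps
    \[
        e_\lambda(p) = \phi_{-\lambda} \big( \exp_{\hat{x}} (p^\sharp + \lambda\omega_z) \big)\textrm{,} \qquad p \in T^*_{\hat{x}} \hat{N}\textrm{,}
    \]
    converge locally uniformly to the exponential map $\bar{e} : T^*_{\hat{x}} \hat{N} \to \hat{N}$ of $h_z$. If a regular value of $\bar{e}$ had two preimages, then, by the stability of local degree, it would have two preimages under $e_\lambda$ for large $\lambda$. Thus each regular value is joined to $\hat{x}$ by a single geodesic of $h_z$, which must be minimizing.

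    The regular points of $\bar{e}$ are dense, as conjugate points are isolated along each geodesic. By Sard's theorem, so are the preimages of regular values. Therefore, every geodesic of $h_z$ issuing from $\hat{x}$ is minimizing.
\end{proof}

By construction, $\omega_z$ is a Killing field for $h_z$. Any Killing field for $h$ lifts to a flow of isometries that commutes with $z$, so it commutes with $\omega_z$. It therefore remains Killing for $h_z$. The function $A \mapsto (\det A)^{-1/2}$ is strictly convex on positive-definite matrices. Applying Jensen's inequality to \eqref{mean} at each point shows that
\[
    \vol(N,h_z) \leq \int_0^1 \vol(N,\phi_t^* h) \, dt = \vol(N,h)\textrm{,}
\]
with equality if and only if $\omega_z$ is Killing for $h$, in which case $h_z = h$.

Let $w_1,\ldots,w_k$ be a basis for $Z(\pi_1(N))$. Apply this construction to $w_1,\ldots,w_k$ in turn, each time using the metric produced by the preceding step, and call the result $\bar{h}$. By Lemma \ref{mean has no conjugate points}, $\bar{h} \in \met(N)$. Each $w_i$ is represented by a Killing field for $\bar{h}$, so $\bar{h}$ is split by Lemmas \ref{killing} and \ref{structure}(a). The volume is unchanged exactly when no step changes the metric, which happens exactly when $h$ is split. This proves (a). Parts (b) and (c) follow by applying Lemma \ref{structure} to $\bar{h}$.

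\section{Proof of Theorem \ref{symmetric}}

Write $\hat{N} = G/K$, where $G$ is the identity component of the isometry group, and suppose for the moment that $N = \Lambda \backslash G/K$ for a lattice $\Lambda$ in $G$. Let $\mathfrak{g} = \mathfrak{k} \oplus \fp$ be the Cartan decomposition, $\fa$ a maximal Abelian subspace of $\fp$, and $M$ its centralizer in $K$. Functions on $T^*N \cong TN$ are $K$-invariant functions on $\Lambda \backslash G \times \fp$. If $\partial_v$ is the left-invariant derivative in the direction $v$, then $X = \partial_v$ at $(g,v)$. A homogeneous $K$-invariant polynomial $u$ on $\fp$ defines a parallel polynomial on $T^*N$, with $Y_u = \partial_{\nabla u(v)}$.

The following known results will be used.
\begin{itemize}
    \item (Chevalley; see \cite{Helgason}.) There exist homogeneous $K$-invariant polynomials $u_1,\ldots,u_r$ on $\fp$ whose gradients at each regular element of $\fa$ span $\fa$. Write $Y_l = Y_{u_l}$.
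    \item (Kostant \cite{Kostant}.) For $\xi \in \fa$, the orthogonal projection of $\Ad_K \xi$ onto $\fa$ is the convex hull of the Weyl group orbit of $\xi$.
    \item (Moore \cite{Moore}.) For nonzero $v \in \fp$, every function in $L^2(\Lambda \backslash G)$ annihilated by $\partial_v$ is constant.
    \item (Katok--Spatzier \cite{KS}.) Let $\beta$ be a linear map from $\fa$ to the smooth functions on $\Lambda \backslash G/M$ with mean zero. If $\beta$ is closed, in the sense that $\partial_a \beta(b) = \partial_b \beta(a)$, then $\beta(a) = \partial_a F$ for a unique smooth function $F$ with mean zero.
\end{itemize}

\begin{lemma}\label{infinitesimal}
    Let $m \in H^1$ be a quadratic polynomial with $Bm = 0$ and $\int_N \tr\,m \, d\vol = 0$. If, for each $l$, $Y_l^2 m = X\psi_l$ for some $\psi_l \in L^2_{\mathrm{loc}}$, then $m = 0$.
\end{lemma}

\begin{proof}
    Regard $m$ as a symmetric bilinear form on $\fp$ with values in $L^2(\Lambda \backslash G)$. The map $\Lambda \backslash G \times \fa \to TN$ is a submersion over the regular elements of $\fa$. Thus
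    \begin{equation}\label{on flats}
        \partial_{\nabla u_l(a)}^2 m(a,a) = \partial_a \psi_l(\cdot,a)
    \end{equation}
    for almost every $a \in \fa$, and the $L^2$ norm of $\psi_l(\cdot,a)$ is locally square integrable on the regular set.

    The space $L^2(\Lambda \backslash G)$ is a Hilbert sum of irreducible representations, and projection onto a summand $\mathscr{V}$ preserves both \eqref{on flats} and the equation $Bm = 0$. It therefore suffices to treat the case in which $m$ has values in $\mathscr{V}$. These values are $K$-finite, so $m$ is smooth. If $\mathscr{V}$ consists of the constants, then $m$ is a multiple of the metric, and it vanishes by the trace condition. Assume otherwise.

    By the spectral theorem, $\mathscr{V}$ may be identified with some $L^2(\Omega)$ so that $\partial_a$ is multiplication by $i\lambda(a)$, where $\lambda : \Omega \to \fa^*$. By Moore's theorem, $\lambda$ almost everywhere avoids any given hyperplane. Since $\dim \fa \geq 2$, it almost everywhere avoids the lines spanned by the roots, in which case regular elements are dense in $\ker \lambda$. By \eqref{on flats}, at almost every point of $\Omega$ the functions
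    \[
        a \mapsto \frac{\lambda(\nabla u_l(a))^2\, m(a,a)}{\lambda(a)}
    \]
    are locally square integrable on the regular set. At a regular $a \in \ker \lambda$, some $\lambda(\nabla u_l(a))$ is nonzero, so $m(a,a) = 0$. Thus the quadratic form $m|_\fa$ is divisible by $\lambda$.

    It follows that, for $a,b \in \fa$, the linear map $c \mapsto \partial_a m(b,c) - \partial_b m(a,c)$ is a multiple of $\lambda$ at almost every point of $\Omega$, and hence is closed. By the theorem of Katok--Spatzier, it equals $\partial_c \Theta(a,b)$ for a smooth $\Theta(a,b)$ with mean zero, which is bilinear and skew by uniqueness. The expression
    \[
        \partial_c [m(a,b) + \Theta(a,b)] = \partial_c m(a,b) + \partial_a m(b,c) - \partial_b m(a,c)
    \]
    is symmetric in $a$ and $c$. A second application of that theorem gives $m(a,b) + \Theta(a,b) = \partial_a F_b$, where $F_b$ is smooth, has mean zero, and is linear in $b$. In particular, $m(a,a) = \partial_a F_a$.

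    Every $v \in \fp$ is of the form $\Ad_\sigma a$ for some $\sigma \in K$ and $a \in \fa$. Set $\varphi(g,v) = F_a(g\sigma)$. Then $\varphi(\cdot,v)$ has mean zero and $\partial_v \varphi(\cdot,v) = m(v,v)$, so Moore's theorem shows that $\varphi$ is well defined. It is a continuous function on $TN$, smooth over the regular vectors, and $X\varphi = m$.

    The derivative of $\varphi$ in $v$ is bounded on the regular set. This is clear in the directions $\Ad_\sigma \fa$. The remaining directions are spanned by vectors $\Ad_\sigma e$ for which there exist a root $\alpha$ and $S \in \mathfrak{k}$ with $[S,a] = \alpha(a)e$ for all $a \in \fa$. The derivative in such a direction is
    \[
        \frac{1}{\alpha(a)} \frac{d}{dt}\Big|_{t=0} F_a(g\sigma \exp tS)\textrm{.}
    \]
    The numerator is linear in $a$, and it vanishes when $\alpha(a) = 0$, as $\exp tS$ then fixes $a$. Thus the quotient is a smooth function of $g\sigma$ alone. The singular vectors form a proper algebraic subset of $\fp$, so $\varphi$ is Lipschitz in $v$. For the same reason, so are all its derivatives in $g$. Mollifying in $v$ with a radial kernel shows that \eqref{pestov} is valid for functions with this regularity.

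    The proof concludes with the argument of Pestov--Sharafutdinov \cite{PS}, applied to real and imaginary parts. Write $m = m' + X\zeta$, where $\zeta$ is a smooth vector field and $\dive\,m' = 0$, and let $\varphi' = \varphi - \zeta$. Integration by parts shows that $\gv m'$ and $\gh \varphi'$ are orthogonal. By \eqref{pestov}, \eqref{commutators}, and the nonpositivity of the curvature,
    \[
        \|\gv m'\|^2 - \|m'\|^2 \geq \|D\gv \varphi'\|^2 = \|\gv m'\|^2 + \|\gh \varphi'\|^2\textrm{.}
    \]
    Thus $m' = 0$, and Lemma \ref{kernel} implies that $m = 0$.
\end{proof}

Theorem \ref{symmetric} may now be proved. The set in question is closed by the Arzel\`a--Ascoli and Myers--Steenrod theorems. If it were not open, then, after an isometry and a rescaling, there would exist $h_j \to h$ in $\met(N)$ such that no $h_j$ is isometric to a multiple of $h$. Let $g_j$ be as in Lemma \ref{gauge}. Equation \eqref{harmonic} is unaffected by scaling, so one may multiply the $g_j$ by constants tending to one and arrange that $\int_N \tr_h (E_j - E) \, d\vol_h = 0$. After lifting to a finite cover, $N = \Lambda \backslash G/K$.

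Write $E_j - E = \eta_j m_j$, where $\eta_j > 0$ and $m_j$ has unit $H^1$ norm, and assume that $m_j$ converges weakly to $m$. Expanding \eqref{harmonic}, with $\nabla$ the connection of $h$, gives
\[
    \nabla_a g_j^{ab} - \tfrac{1}{2}\, g_j^{ab} (g_j)_{cd} \nabla_a g_j^{cd} = 0\textrm{.}
\]
Hence $Bm_j \to 0$ in $L^2$. Since $Y_l E = 0$, one has that $X_j u_l = -\eta_j Y_l m_j$. Lemmas \ref{weak limit} and \ref{infinitesimal} now show that $m = 0$.

It remains to apply Lemma \ref{compactness} with $s = 1$ and $P_l = -Y_l$, for which $c_l(\xi,v) = -i \langle \xi, \nabla u_l(v) \rangle$. Let $\xi \in \fp$ be nonzero. The Weyl group acts irreducibly on $\fa$, so the projection of $\Ad_K \xi$ onto $\fa$ has interior points by Kostant's theorem. After conjugating $\xi$, one may suppose that its projection lies on no line spanned by a root. Then some regular $a \in \fa$ is orthogonal to $\xi$, and $c_l(\xi,a) \neq 0$ for some $l$. This verifies hypothesis (iii). Thus $m_j \to 0$ in $H^1$, which is a contradiction.

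\section{Additional results and questions}

Theorem \ref{averaging} shows that, up to homotopy, multiplying by a torus cannot create a manifold with no conjugate points.

\begin{proposition}
    Let $N_0$ be a compact manifold. If $N_0 \times \tor^k$ admits a metric with no conjugate points, then $N_0$ is homotopy equivalent to a compact Riemannian manifold with no conjugate points.
\end{proposition}

\begin{proof}
    By Theorem \ref{averaging}(a), the metric may be taken to be split. Apply Lemma \ref{structure}(c) with $Z = \pi_1(\tor^k)$ and $G' = \pi_1(N_0)$. The manifolds $N_0$ and $\hat{H}/G'$ are aspherical and have isomorphic fundamental groups.
\end{proof}

By Theorem \ref{averaging}(a), the center theorem holds for $h$ if and only if $\vol(N,h) \leq \vol(N,\bar{h})$. By Theorem \ref{main}, it holds in general if and only if the following has an affirmative answer.

\begin{question}
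    Does every $h \in \met(N)$ lie in the same component of $\met(N)$ as its average $\bar{h}$?
\end{question}

The method does not apply as it stands to a product of two negatively curved manifolds. If $u$ is the energy of one factor, then hypothesis (iii) of Lemma \ref{compactness} fails for the covectors of either factor.

\begin{question}
    Let $h$ be a product of two compact negatively curved manifolds. Is every metric with no conjugate points that is sufficiently close to $h$ isometric to a product?
\end{question}

\end{document}
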